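# The class graph of a weakly integral braided fusion category: diameter and the disconnected case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burciu proved that the prime graph of the conjugacy-class dimensions of a weakly integral braided fusion category has at most two components, and that the category is solvable if there are two. We prove that a connected class graph has diameter at most three, which is sharp. We also characterize the categories whose class graph is disconnected. They have exactly two nontrivial class dimensions, both components are complete, and class characters vanish across components. This answers Burciu's questions on diameter, completeness, the two prime sets and vanishing. For weakly group-theoretical categories we show moreover that the complement of the graph is bipartite.

## 1. Introduction

All categories are weakly integral fusion categories over $\mathbb C$, with their positive spherical structure. We write $d(X)=\operatorname{FPdim}X$ and $|\mathcal C|=\operatorname{FPdim}\mathcal C$. The set of primes dividing $n$ is $\pi(n)$.

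Let $\mathcal C$ be braided. A *class* of $\mathcal C$ is a character $\mu$ of its Grothendieck algebra. Its *dimension* is the integer
$$c(\mu)=|\mathcal C|\Big/\sum_{X\in\operatorname{Irr}\mathcal C}|\mu(X)|^2 .$$
This is the dimension of the class object $Z_\mu$ in the Drinfeld center $Z(\mathcal C)$. We denote the image of $Z_\mu$ in $\mathcal C$ by $Y_\mu$.

The vertices of the *class graph* $\Delta(\mathcal C)$ are the primes dividing some class dimension. Two primes $p,q$ are adjacent if $pq$ divides a class dimension. For a finite group $\Gamma$, the graph $\Delta(\Gamma)=\Delta(\operatorname{Rep}\Gamma)$ is the prime graph of conjugacy-class sizes. For modular $\mathcal C$ the class dimensions are the numbers $d(X)^2$ with $X$ simple.

### Previous results

For a finite group, $\Delta(\Gamma)$ is either connected of diameter at most three or the disjoint union of two complete graphs. It is connected of diameter at most two if $\Gamma$ is nonsolvable. These results are due to Kazarin, Bertram–Herzog–Mann, Alfandary and Casolo–Dolfi [Ka, BHM, Al, CD]. Dolfi, Pacifici, Sanus and Sotomayor proved that the complement of $\Delta(\Gamma)$ is bipartite [DPSS].

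Natale and Pacheco Rodríguez bounded the number of components by three for integral modular categories. They obtained the diameter bound three for *group-theoretical modular* categories [NP, Theorems 1.1 and 1.2].

The best general result is Burciu's [Bu, Theorems 1.1 and 1.2]. The vertex set of $\Delta(\mathcal C)$ is $\pi(|\mathcal C_{\rm ad}|)$, there are at most two components, and two components force solvability. Section 9 of [Bu] leaves the following questions open.

1. Is there a uniform bound on the diameter of a connected class graph?
2. Are the components of a disconnected class graph complete?
3. Can its two prime sets be described categorically?
4. (Problem 9.1.) Is $\mu(Y_\nu)=0$ whenever $c(\mu),c(\nu)>1$ belong to different components?

### New results

Let $\mathcal C$ be any weakly integral braided fusion category. A prime on a subcategory denotes its Müger centralizer, and a group subscript denotes de-equivariantization.

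**Theorem A.** *If $\Delta(\mathcal C)$ is connected, its diameter is at most three.*

The bound is attained. Let $C_6$ act faithfully on $C_7$ and by inversion on $C_5$. The group $(C_7\times C_5)\rtimes C_6$ has class sizes $1,2,6,7,14,35$, so its graph is the path $3-2-7-5$.

**Theorem B.** *The following are equivalent.*

- (a) *$\Delta(\mathcal C)$ is disconnected.*
- (b) *The class dimensions other than $1$ take exactly two values, and these are coprime.*
- (c) *There is a Tannakian subcategory $\mathcal E=\operatorname{Rep}H$, with $H$ cyclic of order $m>1$, with the following properties. The category $(\mathcal E')_H$ is pointed, with group of simple objects $A_0\times N$, where $n=|N|>1$. The group $H$ acts trivially on $A_0$ and fixed-point-freely on $N$. Finally, $|\mathcal C_{\rm ad}|=mn$.*

*Suppose they hold, and put $\ell=|\mathcal C|/|\mathcal E'|$, a divisor of $m$. Then:*

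1. *The class dimensions are $1,\ \ell m,\ n$. The components are the complete graphs on $\pi(m)$ and $\pi(n)$.*
2. *Every simple object has dimension $1$, $m$ or $\sqrt n$.*
3. *If $c(\mu)=\ell m$ and $c(\nu)=n$, then $\mu(Y_\nu)=\nu(Y_\mu)=0$.*

Here *fixed-point-freely* means that no nonidentity element of $H$ fixes a nonidentity element of $N$. For example, $\operatorname{Rep}D(S_3)$ has $m=\ell=2$ and $n=9$.

Theorems A and B answer all four questions affirmatively. They also recover [Bu, Theorem 1.2], which we do not use: by (c), $\mathcal C$ is a cyclic equivariantization of a cyclic extension of a braided pointed category, hence solvable. For integral modular categories, they remove the hypothesis "group-theoretical" from the diameter bound of [NP].

**Theorem C.** *If $\mathcal C$ is weakly group-theoretical, there is a finite group $\Gamma$ such that $\Delta(\Gamma)$ is a subgraph of $\Delta(\mathcal C)$ with the same vertex set, and $\Gamma$ is solvable if and only if $\mathcal C$ is. Consequently the complement of $\Delta(\mathcal C)$ is bipartite, and $\Delta(\mathcal C)$ has diameter at most two if $\mathcal C$ is nonsolvable.*

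To our knowledge it is still open whether every weakly integral fusion category is weakly group-theoretical [ENO, Question 2]. We do not prove Theorem C without that hypothesis. Theorems A and B are unconditional.

The proofs rest on the following extension of Burciu's Itô–Michler splitting, which is the case $\mathcal B=\mathcal C$.

**Theorem D.** *Let $\mathcal B\subseteq\mathcal C$ be a fusion subcategory with $\mathcal B'\subseteq\mathcal B$. Let $p$ be a prime that divides no class dimension of $\mathcal B$. Then $\mathcal C=\mathcal C_p\boxtimes\mathcal C_{p'}$ as a braided category, where $|\mathcal C_p|$ is a power of $p$ and $|\mathcal C_{p'}|$ is prime to $p$.*

Theorem D reduces the problem to the centralizer $\mathcal D^G$ of a maximal symmetric subcategory (§3). If $\mathcal D$ is not pointed, we bound the diameter directly (§4). If it is pointed, we construct the group $\Gamma$ (§5). Theorem B is proved in §6.

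## 2. Tools

"Subcategory" means fusion subcategory, and we often write $XY$ for $X\otimes Y$. An object is *pointed* if it is a sum of invertible objects. Groups act on braided categories by braided autoequivalences. We write $Z_2(\mathcal C)$ for the Müger center, $F:Z(\mathcal C)\to\mathcal C$ for the forgetful functor, and $X^\pm$ for the two canonical lifts of $X$ to $Z(\mathcal C)$. For simple $W$, the map $\chi_W(X)=S_{X,W}/d(W)$ is a character.

We use the standard theory of centralizers and (de-)equivariantization [DGNO1, §§3–4]. In particular, the dimension of a subcategory divides $|\mathcal C|$, and
$$|\mathcal A\vee\mathcal B|\,|\mathcal A\cap\mathcal B|=|\mathcal A||\mathcal B|,\qquad |\mathcal A||\mathcal A'|=|\mathcal C|\,|\mathcal A\cap Z_2(\mathcal C)|,\qquad \mathcal A''=\mathcal A\vee Z_2(\mathcal C).$$
In $Z(\mathcal C)$ we have $(\mathcal C^+)'=\mathcal C^-$ and $\mathcal C^+\cap\mathcal C^-=Z_2(\mathcal C)^+$.

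For simple $X,Y$, rigidity shows that $XY$ is simple if $\mathbf 1$ is the only common constituent of $XX^*$ and $YY^*$. Simple objects of equivariantizations are described in [BN]. Closure properties of solvable and weakly group-theoretical categories are in [ENO, Propositions 4.1 and 4.5].

For a set of primes $\sigma$ with complement $\sigma'$, the notation $\mathcal C=\mathcal C_\sigma\boxtimes\mathcal C_{\sigma'}$ means that the dimensions of the factors are a $\sigma$-number and a $\sigma'$-number. In that case every subcategory $\mathcal L$ satisfies
$$\mathcal L=(\mathcal L\cap\mathcal C_\sigma)\boxtimes(\mathcal L\cap\mathcal C_{\sigma'}).\tag{1}$$
Indeed, $|\mathcal L\vee\mathcal C_\sigma|$ divides $|\mathcal C|$, so $|\mathcal L\cap\mathcal C_\sigma|$ is the full $\sigma$-part of $|\mathcal L|$, and likewise for $\sigma'$. In particular, both factors are stable under autoequivalences.

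We quote the following results about a braided category $\mathcal C$.

**(P1)** [Os, Theorem 2.13], [Bu, §2]. Each $c(\mu)$ divides $|\mathcal C|$, and
$$[X:\mathbf 1]=|\mathcal C|^{-1}\sum_\mu c(\mu)\mu(X).$$
The right adjoint $I$ of $F$ has $I(\mathbf 1)=\bigoplus_\mu Z_\mu$, a multiplicity-free sum. Thus a simple $W\in Z(\mathcal C)$ is a class object exactly when $F(W)$ contains $\mathbf 1$. We have $\chi_{Z_\mu}=\mu\circ F$, $Y_\mu\in\mathcal C_{\rm ad}$ and $[Y_\mu:\mathbf 1]=1$. An invertible object occurs at most once in $Y_\mu$. Finally,
$$c(\mu)\,\mu(Y_\nu)=c(\nu)\,\nu(Y_\mu)\ge0 .$$

**(P2)** [Bu, Lemma 5.2]. If $c(\mu)$ and $c(\nu)$ are coprime, then $\mu(Y_\nu)\in\{0,c(\nu)\}$.

**(P3)** [Bu, Theorem 2.5]. Let $\mathcal M$ be nondegenerate, $\mathcal B\subseteq\mathcal M$, and $W\in\operatorname{Irr}\mathcal M$. Then
$$c(\chi_W|_{\mathcal B})=d(W)^2/d(WW^*\cap\mathcal B').$$
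Here $V\cap\mathcal B'$ is the largest summand of $V$ lying in $\mathcal B'$.

**(P4)** [Bu, Proposition 2.4, Theorem 2.6, Lemmas 4.6 and 6.12]. Every class of a subcategory $\mathcal B$ extends to $\mathcal C$, and $c(\mu|_{\mathcal B})$ divides $c(\mu)$. Hence $\Delta(\mathcal B)\subseteq\Delta(\mathcal C)$. If $\mathcal B$ is the neutral component of a faithful grading, then $c(\mu)/c(\mu|_{\mathcal B})$ divides the order of the grading group. If $Y_\mu\in\mathcal B$, then $Y_{\mu|_{\mathcal B}}$ is a summand of $Y_\mu$.

**(P5)** [Bu, Theorem 1.1, Proposition 4.3]. The vertex set of $\Delta(\mathcal C)$ is $\pi(|\mathcal C_{\rm ad}|)$. If $p$ is not a vertex, then $\mathcal C=\mathcal C_p\boxtimes\mathcal C_{p'}$ with $\mathcal C_p$ pointed. The class dimensions of a Deligne product are the products of those of its factors.

**(P6)** [Bu, Proposition 7.7 and its proof]. Let $G$ act on a braided category $\mathcal D$, and let $g\in G$. A *$g$-class* of $\mathcal D$ is a class $\nu$ of $\mathcal D^{\langle g\rangle}$ whose restriction to $\operatorname{Rep}\langle g\rangle$ is evaluation at $g$. The map $(g,\nu)\mapsto[g,\nu]:=\nu\circ\operatorname{Res}$ identifies the $G$-orbits of such pairs with the classes of $\mathcal D^G$, and
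$$c([g,\nu])=|g^G|\,[C_G(g):C_G(g)_\nu]\,c(\nu).$$
We say that $[g,\nu]$ *lies over* $g$. Taking $g=1$ gives $\Delta(\mathcal D)\subseteq\Delta(\mathcal D^G)$.

**(P7)** [Bu, Lemmas 7.3 and 7.4]. Let $H$ act on $\mathcal C$, with $|H|$ prime to $|\mathcal C|$. The action is equivalent to the trivial action in each of the following cases:

- (a) $H$ fixes every simple object up to isomorphism;
- (b) $\mathcal C$ is not pointed and $H$ fixes every class of dimension greater than $1$.

**(P8)** We use the results on $\Delta(\Gamma)$ recalled in §1, together with the following; see [NP, Remark 2.4 and Theorem 2.5]. A prime is not a vertex exactly when its Sylow subgroup is central, and then that subgroup is a direct factor. If $\Delta(\Gamma)$ is disconnected, then $\Gamma/Z(\Gamma)$ is a Frobenius group whose kernel and complement have abelian preimages.

We add three remarks.

First, $|\mu(X)|\le d(X)$ for every class $\mu$. If $\mu(V)=d(V)$ for an object $V$, then $\mu=d$ on the subcategory generated by $V$. Hence $c(\mu)=1$ exactly when $\mu=d$ on $\mathcal C_{\rm ad}$. Applying (P1) to the regular element of a subcategory $\mathcal B$ gives
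$$\sum_{\mu|_{\mathcal B}=d}c(\mu)=|\mathcal C|/|\mathcal B|.\tag{2}$$

Second, in (P6), choose an equivariant lift $\tilde x\in\mathcal D^{\langle g\rangle}$ of each $g$-fixed simple $x\in\mathcal D$. A simple object lying over a non-fixed $x$ is stabilized by a nontrivial character of $\langle g\rangle$, so every $g$-class vanishes on it. Thus the $g$-classes are the characters of a semisimple commutative algebra $T_g(\mathcal D)$ with basis $\{\tilde x\}$, and
$$c(\nu)=|\mathcal D|\Big/\sum_{gx\cong x}|\nu(\tilde x)|^2,\qquad \sum_\nu c(\nu)=|\mathcal D|.\tag{3}$$
The denominator is an algebraic integer, so $c(\nu)$ divides $|\mathcal D|$. Moreover, $c(\nu)=1$ exactly when every simple $x$ is $g$-fixed and $|\nu(\tilde x)|=d(x)$. For a product of two $G$-stable factors, $T_g$ is the tensor product of the two corresponding algebras, and the dimensions $c(\nu)$ multiply.

Third, in the disconnected case of (P8), let $\tilde K$ be the preimage of the Frobenius kernel. Then $H=\Gamma/\tilde K$ is an abelian Frobenius complement, hence cyclic. Commutation with a generator of $H$ identifies $\tilde K/Z(\Gamma)$ with $[\Gamma,\Gamma]$, so $H$ acts fixed-point-freely on $[\Gamma,\Gamma]$. Noncentral elements of $\tilde K$ have class size $|H|$, and elements outside $\tilde K$ have class size $|[\Gamma,\Gamma]|$.

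## 3. Self-centralizing subcategories

**Proof of Theorem D.** By (P5), the hypothesis on $p$ says that $p\nmid|\mathcal B_{\rm ad}|$.

*Step 1: passage to the center.* Put $\mathcal M=Z(\mathcal C)$, $\mathcal K=\mathcal B^+\vee\mathcal B^-$ and $z=|Z_2(\mathcal C)|$. Since $Z_2(\mathcal C)\subseteq\mathcal B'\subseteq\mathcal B$, we have $|\mathcal K|=|\mathcal B|^2/z$ and $|\mathcal B||\mathcal B'|=z|\mathcal C|$.

The subcategory $(\mathcal B')^+\vee(\mathcal B')^-$ centralizes $\mathcal K$ and has dimension $|\mathcal B'|^2/z=|\mathcal M|/|\mathcal K|$. It is therefore $\mathcal K'$, so $\mathcal K'\subseteq\mathcal K$. Also $\mathcal K_{\rm ad}=\mathcal B_{\rm ad}^+\vee\mathcal B_{\rm ad}^-$ has dimension prime to $p$. By (1), applied to $\mathcal C^+\subseteq\mathcal M$, it suffices to show that $\mathcal M=\mathcal M_p\boxtimes\mathcal M_{p'}$.

*Step 2: a subcategory of full $p$-power dimension.* By (P5), $\mathcal K=\mathcal P\boxtimes\mathcal L$, where $\mathcal P$ is pointed of $p$-power dimension and $p\nmid|\mathcal L|$. By (1), $\mathcal K'=\mathcal P_0\boxtimes\mathcal T$ with $\mathcal P_0\subseteq\mathcal P$ and $\mathcal T\subseteq\mathcal L$.

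Let $\mathcal N=\mathcal L'$. Its dimension has the same $p$-part as $|\mathcal M|$, and $\mathcal T\subseteq Z_2(\mathcal N)$. Monodromy with the invertible objects of $\mathcal P$ grades $\mathcal N$ by a $p$-group, with neutral component $\mathcal K'$.

Let $\operatorname{Rep}H$ be the maximal Tannakian subcategory of the symmetric category $\mathcal T$. Then $p\nmid|H|$. The braided category $\mathcal N_H$ inherits the grading. Its neutral component $\mathcal P_0\boxtimes\mathcal T_H$ is pointed, since $\mathcal T_H$ is $\mathrm{Vec}$ or $\mathrm{sVec}$. So $\mathcal N_H$ is nilpotent, and hence a product of subcategories of prime-power dimension [DGNO2, Theorem 1.1].

Let $\mathcal R$ be its $p$-factor. Then $|\mathcal R|$ is the $p$-part of $|\mathcal M|$, and the neutral component of $\mathcal R$ is $\mathcal P_0$.

The group $H$ preserves $\mathcal R$ and each of its graded components, and it fixes the simple objects of $\mathcal P_0$. The simple objects in one component form a torsor under a quotient of the abelian $p$-group $\operatorname{Irr}\mathcal P_0$. The action of $H$ commutes with translations, so $H$ acts by translations. Since $p\nmid|H|$, it acts trivially.

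By (P7)(a), the subcategory $\mathcal R^H\subseteq\mathcal N$ is equivalent to $\mathcal R\boxtimes\operatorname{Rep}H$. Thus $\mathcal M$ has a subcategory $\mathcal M_p\simeq\mathcal R$. Its centralizer has dimension $|\mathcal M|/|\mathcal R|$, which is prime to $p$. Therefore $\mathcal M=\mathcal M_p\boxtimes(\mathcal M_p)'$. ∎

### Standing notation

The following is a variant of the core construction of [DGNO1]. Fix a maximal symmetric subcategory $\mathcal S\subseteq\mathcal C$ and put $\mathcal B=\mathcal S'$. By maximality $\mathcal S\supseteq Z_2(\mathcal C)$, so $\mathcal B'=\mathcal S\subseteq\mathcal B$.

Let $\operatorname{Rep}G$ be the maximal Tannakian subcategory of $\mathcal S$, and put
$$\mathcal D=\mathcal B_G,\qquad \mathcal S_0=\mathcal S_G=Z_2(\mathcal D).$$
Then $\mathcal D$ is braided, $\mathcal B=\mathcal D^G$, and $\mathcal S_0$ is $\mathrm{Vec}$ or $\mathrm{sVec}$. In the second case the fermion $f\in\mathcal S_0$ satisfies $\theta_{fx}=-\theta_x$ for all simple $x\in\mathcal D$. Maximality of $\mathcal S$ gives:
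$$\text{every $G$-stable symmetric subcategory of $\mathcal D$ lies in $\mathcal S_0$.}\tag{4}$$

Call a vertex *complete* if it is adjacent to all other vertices. By (P5), if a category splits as $\mathcal C_p\boxtimes\mathcal C_{p'}$ and $p$ is a vertex, then $p$ is complete. Theorem D therefore gives:
$$\text{every vertex of $\Delta(\mathcal C)$ outside $\Delta(\mathcal B)$ is complete in $\Delta(\mathcal C)$.}\tag{5}$$

## 4. The case where $\mathcal D$ is not pointed

**Proposition 4.1.** *If $\mathcal D$ is not pointed, then $\mathcal C$ is not weakly group-theoretical, and $\Delta(\mathcal C)$ is connected of diameter at most three.*

Assume throughout this section that $\mathcal D$ is not pointed. Invertible objects centralize $\mathcal D_{\rm ad}$, so $\mathcal D_{\rm ad}\cap\mathcal D_{\rm pt}$ is symmetric. By (4) it lies in $\mathcal S_0$. Since the fermion fixes no simple object,
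$$\text{for simple }x\in\mathcal D,\text{ the only invertible constituent of }xx^*\text{ is }\mathbf 1.\tag{6}$$
In particular, a non-pointed subcategory of $\mathcal D$ has non-pointed adjoint subcategory.

Let $\mathcal D_1$ be a minimal non-pointed $G$-stable subcategory of $\mathcal D$. Let $\mathcal D_2$ be a minimal non-pointed subcategory of $\mathcal D_1$. Minimality gives $(\mathcal D_i)_{\rm ad}=\mathcal D_i$, so the invertible objects of $\mathcal D_1$ lie in $\mathcal S_0$.

Consequently, every proper $G$-stable subcategory of $\mathcal D_1$ and every proper subcategory of $\mathcal D_2$ lies in $\mathcal S_0$. By (4), $Z_2(\mathcal D_1)\subseteq\mathcal S_0$. Finally, $\mathcal D_1$ is the join of the $G$-conjugates of $\mathcal D_2$, so $\pi(|\mathcal D_1|)=\pi(|\mathcal D_2|)$.

**Lemma 4.2.** *The category $\mathcal D_2$ is not weakly group-theoretical. The graph $\Delta(\mathcal D_2)$ is connected, with vertex set $\pi(|\mathcal D_1|)$.*

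*Proof.* Let $\mathcal D_3\ne\mathcal D_2$ be a $G$-conjugate of $\mathcal D_2$, and take simple objects $x\in\mathcal D_2$ and $y\in\mathcal D_3$. The intersection $\mathcal D_2\cap\mathcal D_3$ is pointed, so $xy$ is simple by (6). The monodromy of $x$ and $y$ is therefore a scalar, and $y$ centralizes $xx^*$ [DGNO1, Proposition 3.22]. Hence distinct conjugates of $\mathcal D_2$ centralize each other.

Since $\mathcal D_1$ is not symmetric, neither is $\mathcal D_2$. So all symmetric subcategories of $\mathcal D_2$, including $Z_2(\mathcal D_2)$, lie in $\mathcal S_0$. In particular, $\mathcal D_2$ has no nontrivial Tannakian subcategory and is its own core. It is integral, because it equals its adjoint subcategory. The core of an integral weakly group-theoretical braided category is pointed [Na, Theorem 1.1]. This proves the first assertion.

The vertex set is given by (P5). Let $x\in\mathcal D_2$ be simple and noninvertible. By (6), $x^+\otimes(x^*)^-$ is simple in $Z(\mathcal D_2)$. It is thus a class object, with image $xx^*$ and dimension $d(x)^2$. The object $xx^*$ generates $\mathcal D_2$. Hence (P2) gives, for every class $\chi$ of $\mathcal D_2$,
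$$\chi\ne d,\quad \gcd(c(\chi),d(x)^2)=1\quad\Longrightarrow\quad\chi(x)=0.\tag{7}$$

Suppose the vertex set is a disjoint union of nonempty sets $\sigma,\tau$ with no edges between them. Choose $\chi$ such that $c(\chi)>1$ is a $\sigma$-number. This character is nonzero on some noninvertible simple $x$: otherwise (6) would give $|\chi(x)|^2=\chi(xx^*)=1$ for such $x$, a contradiction. By (7), $d(x)^2$ shares a prime with $c(\chi)$, so it is a $\sigma$-number.

Similarly, there is a noninvertible simple $y$ such that $d(y)^2$ is a $\tau$-number. By (7), every class other than $d$ vanishes on $xy$. So $[xy:\mathbf 1]>0$ by (P1). Then $y\cong x^*$, which is impossible since $d(x)\neq d(y)$. ∎

Call a class $[g,\nu]$ of $\mathcal B$ *essential* if the restriction of $\nu$ to $\mathcal D_1^{\langle g\rangle}$ has dimension greater than $1$.

**Lemma 4.3.** *Every class dimension of $\mathcal B$ divides the dimension of an essential class.*

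*Proof.* Let $[g,\nu]$ be inessential, and put $L=\langle g\rangle$. By (3), $g$ fixes every simple object of $\mathcal D_1$. Work in $Z(\mathcal D^L)$. Let $\mathcal J$ be the centralizer of $(\mathcal D_1^L)^+$; it contains $(\mathcal D^L)^-$. Put $Z=Z_\nu$. By (P3), $ZZ^*\in\mathcal J$.

For $t\in\operatorname{Irr}\mathcal D_1$ put $W=\tilde t^{\,+}\otimes Z$. Let $u$ be a simple constituent of $\tilde t\,\tilde t^*$, and suppose $u^+ZZ^*$ has a constituent in $\mathcal J$. Then $u^+\in\mathcal J$, so $u$ is transparent in $\mathcal D_1^L$. Its image in $\mathcal D_1$ lies in $\mathcal S_0$, and (6) forces $u=\mathbf 1$. Therefore
$$WW^*\cap\mathcal J=ZZ^*.$$

In particular, $W$ is simple. Let $\nu_t$ be the restriction of $\chi_W$ to $(\mathcal D^L)^+$. Applying (P3) to $(\mathcal D^L)^+$ and to $(\mathcal D_1^L)^+$ gives
$$c(\nu_t)=d(t)^2c(\nu),\qquad c\bigl(\nu_t|_{\mathcal D_1^L}\bigr)=d(t)^2.\tag{8}$$
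Multiplicativity of the characters $\chi_{X^+}$ shows that $\nu_t$ is a $g$-class and that
$$\nu_t(\tilde x)=\frac{\chi_x(t)}{d(t)}\,\nu(\tilde x)\qquad(x\in\operatorname{Irr}\mathcal D,\ gx\cong x).\tag{9}$$

We claim that $C_G(g)_{\nu_t}\subseteq C_G(g)_\nu$. Suppose $s\in C_G(g)$ fixes $\nu_t$, so that $(s\nu)_{st}=\nu_t$. Multiply the values of both sides at $\tilde x$ by $\chi_x((st)^*)$, and expand using (9).

The left side becomes a positive combination of characters $(s\nu)_v$, with $v\in\operatorname{Irr}\mathcal D_1$, in which $(s\nu)_{\mathbf 1}=s\nu$ occurs. The right side becomes a combination of characters $\nu_v$. By linear independence of characters, $s\nu=\nu_v$ for some $v$.

Since $c(s\nu)=c(\nu)$, equation (8) shows that $v$ is invertible. Then $v\in\mathcal S_0$ is transparent in $\mathcal D$, and $\nu_v=\nu$ by (9). This proves the claim.

By (P6) and (8), $c([g,\nu])$ divides $c([g,\nu_t])$. The class $[g,\nu_t]$ is essential when $t$ is noninvertible. ∎

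**Lemma 4.4.** *If $a,b$ are essential classes, then some class dimension of $\mathcal B$ is coprime to neither $c(a)$ nor $c(b)$.*

*Proof.* Put $\mathcal B_1=\mathcal D_1^G$. By (P4) we may replace $a,b$ by their restrictions to $\mathcal B_1$ and look for a class of $\mathcal B_1$. Write $\overline X\in\mathcal D_1$ for the object underlying $X\in\mathcal B_1$. The subcategory generated by $\overline X$ is $G$-stable, so it equals $\mathcal D_1$ or lies in $\mathcal S_0$.

*Step 1: $\overline{Y_a}$ generates $\mathcal D_1$.* Suppose not. Then $Y_a$ is transparent in $\mathcal B_1$.

Choose a simple $X\in\mathcal B_1$ lying over a noninvertible simple object of $\mathcal D_1$. Since $XX^*$ contains $\mathbf 1$, the object $X^+\otimes(X^*)^-$ contains a class object $Z_k$. The object $Y_a^+$ centralizes $\mathcal B_1^+\vee\mathcal B_1^-$, so $k(Y_a)=c(a)$. By (P1), $a(Y_k)=c(k)$.

De-equivariantization gives a tensor functor from the centralizer of $(\operatorname{Rep}G)^+$ in $Z(\mathcal B_1)$ to $Z(\mathcal D_1)$; see [ENO, Proposition 2.10]. It commutes with the forgetful functors and sends $X^\pm$ to $\overline X{}^{\pm}$.

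The image of $Z_k$ is therefore a nonzero summand of a sum of objects $x^+\otimes(y^*)^-$, with $x,y$ simple and noninvertible. These objects are simple, by (6) and because $Z_2(\mathcal D_1)$ is pointed. Hence $\overline{Y_k}$ contains some $xy^*$. This object is not pointed, since its product with its dual contains $xx^*$. So $\overline{Y_k}$ generates $\mathcal D_1$.

Write $a=[g,\nu]$. The equality $a(Y_k)=d(Y_k)$ shows that $\nu=d$ on the subcategory generated by $\operatorname{Res}Y_k$. This subcategory contains a simple object over every simple object of $\mathcal D_1$. By (3) and the discussion preceding it, $c(\nu)=1$. This contradicts the assumption that $a$ is essential.

The same argument shows that $\overline{Y_b}$ generates $\mathcal D_1$.

*Step 2.* We adapt the argument of [Bu, Proposition 5.1]. Suppose that every class dimension of $\mathcal B_1$ is coprime to $c(a)$ or to $c(b)$. In particular, $c(a)$ and $c(b)$ are coprime.

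Let $\chi\neq d$ be a class of $\mathcal D_1$. Apply (P2) to the class $[1,\chi]$. By Step 1, $\chi$ vanishes on $\overline{Y_a}$ or on $\overline{Y_b}$. By (P1),
$$[\,\overline{Y_a}\otimes\overline{Y_b}:\mathbf 1\,]=c(a)c(b)/|\mathcal D_1|.$$
Hence $\pi(|\mathcal D_1|)\subseteq\pi(c(a))\cup\pi(c(b))$.

Both $\pi(c(a))$ and $\pi(c(b))$ meet $\pi(|\mathcal D_1|)$. Indeed, for $a=[g,\nu]$ the number $c(\nu)>1$ divides both $c(a)$ and $|\mathcal D_1|$, and likewise for $b$.

By Lemma 4.2, the graph $\Delta(\mathcal D_2)\subseteq\Delta(\mathcal B_1)$ has an edge between $\pi(c(a))$ and $\pi(c(b))$. This contradicts the assumption. ∎

**Proof of Proposition 4.1.** If $\mathcal C$ were weakly group-theoretical, then so would be $\mathcal B$, $\mathcal D$ and $\mathcal D_2$, contrary to Lemma 4.2.

Let $p,q$ be vertices of $\Delta(\mathcal B)$. By Lemma 4.3 there are essential classes $a,b$ with $p\mid c(a)$ and $q\mid c(b)$. By Lemma 4.4, some class dimension is divisible by primes $r\mid c(a)$ and $r'\mid c(b)$. Consecutive terms of $p,r,r',q$ are equal or adjacent. The remaining vertices of $\Delta(\mathcal C)$ are complete by (5). ∎

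## 5. The case where $\mathcal D$ is pointed

Assume that $\mathcal D$ is pointed, and let $A$ be its group of simple objects. For $V\le A$, let $\mathcal D(V)$ be the corresponding subcategory and $\widehat V$ the character group. We write $A_s$ and $A_\sigma$ for Sylow and Hall subgroups.

A braided autoequivalence of $\mathcal D(V)$ is determined up to isomorphism by its action on $V$, and the identity functor has monoidal automorphism group $\widehat V$ [JS]. Hence two actions of a group $K$ on $\mathcal D(V)$ that agree on $V$ differ by an element of $H^2(K,\widehat V)$. They are equivalent if that element vanishes.

**Lemma 5.1.** *Let $K=K_\sigma\times K_{\sigma'}\le G$. Suppose $K_\sigma$ acts trivially on $A_{\sigma'}$ and $K_{\sigma'}$ acts trivially on $A_\sigma$. Then*
$$\mathcal D^K\simeq\mathcal D(A_\sigma)^{K_\sigma}\boxtimes\mathcal D(A_{\sigma'})^{K_{\sigma'}}.$$

*Proof.* The restriction map $H^2(K,\widehat{A_\sigma})\to H^2(K_\sigma,\widehat{A_\sigma})$ is injective, since the index is prime to $|A_\sigma|$. So the action of $K$ on $\mathcal D(A_\sigma)$ is equivalent to the inflation of its restriction to $K_\sigma$. The same holds for $\sigma'$. ∎

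We now construct a finite group. Let $G_0$ be the product of the central Sylow subgroups of $G$. For each prime $s$, define a normal subgroup $N_s$ of order prime to $s$ as follows.

- If the Sylow $s$-subgroup $G_s$ is central (possibly trivial), write $G=G_s\times N_s$.
- Otherwise put $N_s=G_0$.

Set
$$U_s=[A_s,N_s],\qquad U=\prod_sU_s,\qquad \Gamma_1=\widehat U\rtimes G.$$
By coprime action, $A_s=U_s\times A_s^{N_s}$. In particular, $N_s$ has no nontrivial fixed point on $U_s$.

**Lemma 5.2.** *The class dimensions of $\mathcal D(U)^G$ are the class sizes of $\Gamma_1$.*

*Proof.* For a $G$-stable $V\le A$, the algebra $T_g(\mathcal D(V))$ is a commutative twisted group algebra of $V^g$. Its characters form a torsor $\Omega_g(V)$ under $\widehat{V^g}$, on which $C_G(g)$ acts by affine maps. By (3), each has dimension $|V:V^g|$.

If the torsor has a $C_G(g)$-fixed point, it is isomorphic to $\widehat{V^g}$ as a $C_G(g)$-set. This is the case for the standard action of $G$ on $\operatorname{Rep}\widehat U$, whose equivariantization is $\operatorname{Rep}\Gamma_1$. By (P6), it therefore suffices to find a $C_G(g)$-fixed point in each $\Omega_g(U_s)$.

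Recall that a group of order prime to $s$, acting affinely on a torsor under an abelian $s$-group, has a fixed point.

Suppose first that the Sylow $s$-subgroups are not central. Then $N_s=G_0$ is central in $C_G(g)$ and has a fixed point in $\Omega_g(U_s)$. This point is unique, because $G_0$ has no nontrivial fixed point on $U_s^g$, hence none on its dual. So the point is fixed by $C_G(g)$.

Now suppose $G=G_s\times N_s$. We show that $G_s$ acts trivially on $A_s$. Let $\bar A$ be the image of $A_s$ in $A/\operatorname{Irr}\mathcal S_0$, with its monodromy bicharacter. The subgroups $[\bar A,G_s]$ and $\bar A^{G_s}$ are orthogonal and $G$-stable. By (4), their intersection is trivial.

An $s$-group acting on a nontrivial $s$-group has a nontrivial fixed point, so $[\bar A,G_s]=1$. Since $G_s$ preserves twists and $\theta_{fx}=-\theta_x$, it acts trivially on $A_s$ itself.

We have $H^2(G,\widehat{U_s})=0$, because the normal subgroup $N_s$ has order prime to $s$ and no nontrivial fixed points on $\widehat{U_s}$. Hence the action of $G$ on $\mathcal D(U_s)$ is inflated from $N_s$. So $C_G(g)$ acts on $\Omega_g(U_s)$ through a group of order prime to $s$, and has a fixed point. ∎

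**Lemma 5.3.** *We have $\Delta(\Gamma_1)\subseteq\Delta(\mathcal C)$, and every vertex of $\Delta(\mathcal C)$ outside $\Delta(\Gamma_1)$ is complete.*

*Proof.* The inclusion follows from Lemma 5.2 and (P4).

Let $r$ be a prime that is not a vertex of $\Delta(\Gamma_1)$. Then $\Gamma_1$ has a central Sylow $r$-subgroup. Hence $G=G_r\times N_r$, the group $G_r$ acts trivially on $U$, and $U_r=1$. The last condition says that $N_r$ acts trivially on $A_r$.

For $s\ne r$ we have $G_r\le N_s$, so $G_r$ acts trivially on $A_s=U_s\times A_s^{N_s}$. By Lemma 5.1, $\mathcal B=\mathcal B_r\boxtimes\mathcal B_{r'}$. Thus $r$ is either complete in $\Delta(\mathcal B)$ or not a vertex of it. The assertion now follows from (5). ∎

**Proposition 5.4.** *If $\mathcal D$ is pointed, there is a finite group $\Gamma$ such that $\Delta(\Gamma)\subseteq\Delta(\mathcal C)$, the two graphs have the same vertices, and $\Gamma$ is solvable exactly when $\mathcal C$ is.*

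*Proof.* For each vertex $r$ of $\Delta(\mathcal C)$ outside $\Delta(\Gamma_1)$, choose a nonabelian $r$-group $Q_r$. Put $\Gamma=\Gamma_1\times\prod_rQ_r$. The assertions about graphs follow from Lemma 5.3.

The group $\Gamma$ is solvable exactly when $G$ is. If $\mathcal C$ is solvable, then so is its subcategory $\operatorname{Rep}G$, and hence so is $G$.

Conversely, $\mathcal C$ is the $G$-equivariantization of $\mathcal C_G$, which is an extension of $((\operatorname{Rep}G)')_G$ by a subgroup of $G$. Monodromy with $\mathcal S_0$ grades $((\operatorname{Rep}G)')_G$ by a group of order at most two, with neutral component $\mathcal D$. So $\mathcal C$ is solvable if $G$ is. ∎

**Proof of Theorem A.** By Proposition 4.1 we may assume that $\mathcal D$ is pointed. Take $\Gamma$ from Proposition 5.4. Either $\Delta(\Gamma)$ is connected of diameter at most three, or it is the union of two complete graphs. In both cases, every connected graph obtained from it by adding edges has diameter at most three. ∎

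**Proof of Theorem C.** By Proposition 4.1, $\mathcal D$ is pointed, so Proposition 5.4 applies. Having bipartite complement and having diameter at most two are both preserved when edges are added. Apply [DPSS, Theorem A] and [CD, Proposition 7] to $\Gamma$. ∎

## 6. Disconnected class graphs

Let $H$ be cyclic of order $m>1$. Call an action of $H$ on a braided category $\mathcal Q$ *Frobenius* if $\mathcal Q$ is pointed with group $A_0\times N$, where $n=|N|>1$, and $H$ acts trivially on $A_0$ and fixed-point-freely on $N$. In that case $m$ divides $n-1$.

**Lemma 6.1.** *For a Frobenius action the following hold.*

1. *The simple objects of $\mathcal Q^H$ have dimension $1$ or $m$.*
2. *We have $(\mathcal Q^H)_{\rm ad}=\mathcal Q(N)^H$. This category has dimension $mn$ and pointed part $\operatorname{Rep}H$.*
3. *A class over $h\ne1$ vanishes on the noninvertible simple objects and has dimension $n$.*
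4. *A class over $1$ comes from a character of $A_0\times N$. It has dimension $1$ if that character is trivial on $N$, and dimension $m$ otherwise.*

*Proof.* Since $H$ is cyclic, each $x\in A_0$ has $m$ invertible lifts. Every other $x$ has a free orbit and gives a simple object $\operatorname{Ind}x$ of dimension $m$. This proves (1).

The formula $\operatorname{Ind}x\otimes(\operatorname{Ind}x)^*=\bigoplus_{h\in H}\operatorname{Ind}(x\,h(x)^{-1})$ gives (2).

A class over $h\ne1$ vanishes on each $\operatorname{Ind}x$, because $\operatorname{Ind}x$ is stabilized by all characters of $H$. Its dimension is therefore $|\mathcal Q^H|/(m|A_0|)=n$. Part (4) follows from (P6). ∎

**Lemma 6.2.** *Let a cyclic $\sigma$-group $H\neq1$ act on $\mathcal Q=\mathcal Q_\sigma\boxtimes\mathcal Q_{\sigma'}$, faithfully on $\operatorname{Irr}\mathcal Q_{\sigma'}$. Suppose that every class dimension of $\mathcal Q^H$ is a $\sigma$-number or a $\sigma'$-number. Then the action is Frobenius.*

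*Proof.* Orbit sizes of $H$ are $\sigma$-numbers. By (P6) with $g=1$, the group $H$ therefore fixes every class of $\mathcal Q_{\sigma'}$ of dimension greater than $1$. The action on $\mathcal Q_{\sigma'}$ is nontrivial, so this category is pointed by (P7)(b). Let $V$ be its group of simple objects.

Let $h\ne1$. Every $h$-class of $\mathcal Q_{\sigma'}$ has dimension $|V:V^h|$, a $\sigma'$-number greater than $1$. By (P6) and the hypothesis, all $h$-classes of $\mathcal Q_\sigma$ have dimension $1$, and $H$ fixes every $h$-class of $\mathcal Q$.

By (3), the first statement implies that $\mathcal Q_\sigma$ has $|\mathcal Q_\sigma|$ simple objects fixed by $h$. So $\mathcal Q_\sigma$ is pointed and $h$ fixes all its simple objects.

The second statement says that $H$ acts trivially on $T_h(\mathcal Q)$, so $V^h=V^H$. Take $N=[V,H]$ and $A_0=\operatorname{Irr}\mathcal Q_\sigma\times V^H$. ∎

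### Proof of Theorem B: (a) implies (c)

By Proposition 4.1, $\mathcal D$ is pointed, and we use the notation of §5. A disconnected graph has no complete vertex. By Lemma 5.3, $\Delta(\Gamma_1)$ therefore has the same vertices as $\Delta(\mathcal C)$ and is disconnected. Its two components are complete, so $\Delta(\Gamma_1)=\Delta(\mathcal C)$.

Let $\tilde K\lhd\Gamma_1$ and $H=\Gamma_1/\tilde K$ be as in the last remark of §2. Put $m=|H|$ and $\sigma=\pi(m)$. By (P4),
$$\text{every class dimension of every subcategory of $\mathcal C$ is a $\sigma$-number or a $\sigma'$-number.}\tag{10}$$
We have $\widehat U=[\widehat U,G]\le[\Gamma_1,\Gamma_1]\le\tilde K$. Thus $K=\tilde K/\widehat U$ is an abelian normal subgroup of $G$ with $G/K=H$.

*Step 1: $\mathcal D^K$ is pointed.* We first check that $K$ satisfies the hypothesis of Lemma 5.1, and that $H$ acts faithfully on the simple objects of the $\sigma'$-factor of $\mathcal D^K$.

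Suppose $G$ is nonabelian. Then $[G,G]=[\Gamma_1,\Gamma_1]/\widehat U$ is a nontrivial subgroup of $K_{\sigma'}$. By coprime action, $H$ acts fixed-point-freely on it. So $H$ acts faithfully on the characters of $K_{\sigma'}$, and all elements of $G\setminus K$ are noncentral.

The class sizes of elements of $G\setminus K$ are $\sigma'$-numbers. Those of noncentral elements of $K$ are $\sigma$-numbers. By (P6), $|g^G|\,|A:A^g|$ divides a class dimension of $\mathcal B$.

By (10), the elements of $G\setminus K$ therefore fix $A_\sigma$ pointwise, and the noncentral elements of $K$ fix $A_{\sigma'}$ pointwise. These two sets generate $G$ and $K$ respectively, as required.

Suppose instead that $G$ is abelian. Then $[\Gamma_1,\Gamma_1]=\widehat U$. So $U$ is a $\sigma'$-group on which $K$ acts trivially and $H$ acts faithfully. In particular, $H$ acts faithfully on the simple objects of $\mathcal D(U)^{K_{\sigma'}}$. For every prime $s$, the $s'$-part of $K$ lies in $N_s$, so it acts trivially on $A_s=U_s\times A_s^{N_s}$. This again gives what is required.

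Lemma 5.1 now splits $\mathcal D^K$ into a $\sigma$-factor and a $\sigma'$-factor. Since $(\mathcal D^K)^H=\mathcal B$, Lemma 6.2 shows that $\mathcal D^K$ is pointed.

*Step 2: the Frobenius action.* Let $\mathcal E=\operatorname{Rep}H\subseteq\operatorname{Rep}G$, and put $\mathcal C_0=\mathcal E'$ and $\mathcal Q=(\mathcal C_0)_H$. Then $\mathcal Q$ contains the pointed subcategory $\mathcal B_H=\mathcal D^K$. The centralizer of this subcategory in $\mathcal Q$ is $\mathcal S_H\subseteq\mathcal B_H$.

Theorem D applies to $\mathcal B_H\subseteq\mathcal Q$ for every prime. Together with (1), it gives $\mathcal Q=\mathcal Q_\sigma\boxtimes\mathcal Q_{\sigma'}$. By Step 1, $H$ acts faithfully on $\operatorname{Irr}\mathcal Q_{\sigma'}$. By (10) and Lemma 6.2, the action on $\mathcal Q$ is Frobenius. Define $A_0$, $N$ and $n$ accordingly.

*Step 3: $\mathcal C_{\rm ad}=(\mathcal C_0)_{\rm ad}$.* Monodromy with $\mathcal E$ grades $\mathcal C$ by a subgroup of $H$, with neutral component $\mathcal C_0$. In particular, $\mathcal C_{\rm ad}\subseteq\mathcal C_0$.

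Let $b$ be a class of $\mathcal C$ with $b|_{\mathcal E}\ne d$. By Lemma 6.1 and (P4), $c(b)/n$ is an integer dividing $m$. By (10), $c(b)=n$. The last assertion of (P4) and comparison of dimensions give
$$Y_b=Y_{b|_{\mathcal C_0}}\in(\mathcal C_0)_{\rm ad}.$$

Now let $a$ be any class of $\mathcal C$ that equals $d$ on $(\mathcal C_0)_{\rm ad}$. For all $b$ as above we have $a(Y_b)=c(b)$, hence $b(Y_a)=c(a)$ by (P1). By (2), the dimensions of these classes $b$ sum to $(1-1/m)|\mathcal C|$.

In the formula of (P1) for $[Y_a:\mathbf 1]$, all terms are nonnegative, and the class $d$ contributes a further positive term. Hence
$$1=[Y_a:\mathbf 1]>(1-1/m)\,c(a)\ge c(a)/2 .$$
So $c(a)=1$, that is, $a=d$ on $\mathcal C_{\rm ad}$. Applying (2) to both adjoint subcategories gives $|\mathcal C_{\rm ad}|=|(\mathcal C_0)_{\rm ad}|=mn$. This proves (c).

### Proof of Theorem B: consequences of (c)

Assume (c), and put $\mathcal C_0=\mathcal E'=\mathcal Q^H$. By Lemma 6.1, $\mathcal C_{\rm ad}=\mathcal Q(N)^H$. The $H$-crossed braided category $\mathcal C_H$ has neutral component $\mathcal Q$ and is supported on a subgroup of order $\ell$.

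*Simple objects.* Let $X\notin\mathcal C_0$ be simple. Let $V$ be a simple constituent of its image in $\mathcal C_H$, of degree $h\neq1$. For $x\in\operatorname{Irr}\mathcal Q$, the crossed braiding gives $xV\cong Vx\cong h(x)V$. The elements $x^{-1}h(x)$ exhaust $N$, so $N$ stabilizes $V$.

The image of $XX^*$ lies in $\mathcal Q(N)$. So for each $H$-conjugate $V_1$ of $V$, the object $V_1V^*$ contains some $x\in N$. Hence $V_1\cong xV\cong V$, and $VV^*=\bigoplus_{x\in N}x$. Since $H$ is cyclic and fixes $V$, the image of $X$ is $V$ itself. Thus $d(X)=\sqrt n$. With Lemma 6.1, this proves assertion 2.

It also follows that every constituent of $XX^*$ other than $\mathbf 1$ is noninvertible.

*Class dimensions.* Let $b$ be a class with $b|_{\mathcal E}\neq d$. By Lemma 6.1, $|b(X)|^2=b(XX^*)=1$ for every simple $X\notin\mathcal C_0$. Therefore
$$\sum_{X\in\operatorname{Irr}\mathcal C}|b(X)|^2=\frac{|\mathcal C_0|}n+\frac{|\mathcal C|-|\mathcal C_0|}n=\frac{|\mathcal C|}{n},$$
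and $c(b)=n$.

Let $a$ be a class with $a|_{\mathcal E}=d$. Its restriction to $\mathcal C_0$ comes from a character $\lambda$ of $A_0\times N$. If $\lambda|_N=1$, then $a=d$ on $\mathcal C_{\rm ad}$, so $c(a)=1$.

Otherwise $|a(X)|^2=\sum_{x\in N}\lambda(x)=0$ for all simple $X\notin\mathcal C_0$. Then $\sum_X|a(X)|^2=|\mathcal C_0|/m$, and $c(a)=\ell m$.

All three cases occur, by (P4). Since $m$ and $n$ are coprime and $\ell\mid m$, this proves assertion 1 and condition (b). Clearly (b) implies (a).

*Vanishing.* Let $c(\mu)=\ell m$ and $c(\nu)=n$, so that $\nu|_{\mathcal E}\neq d$. Suppose $\nu(Y_\mu)\ne0$. By (P2), $\nu(Y_\mu)=d(Y_\mu)$, so $\nu=d$ on every constituent of $Y_\mu$.

These constituents lie in $\mathcal C_{\rm ad}=\mathcal Q(N)^H$, where $\nu$ vanishes on the noninvertible simple objects. They are therefore characters of $H$ on which $\nu$ takes the value $1$. There are fewer than $m$ such characters, and each occurs at most once in $Y_\mu$ by (P1). This contradicts $d(Y_\mu)=\ell m$.

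Hence $\nu(Y_\mu)=0$, and $\mu(Y_\nu)=0$ by (P1). This proves assertion 3 and completes the proof of Theorem B. ∎
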